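\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\bs}{\mathbf s}
\newcommand{\op}{\operatorname}

\begin{document}

\title[Equivariant Lagrangian Floer cohomology via the join]{Equivariant Lagrangian Floer cohomology via averaging on Milnor's join}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bao and Honda on the existence and invariance of equivariant Lagrangian Floer cohomology for a finite symplectic group action. Floer data are chosen only at the vertices of Milnor's model of $EG$, and one averaging formula extends them to all simplices. Invariance follows by restricting cochains to a subcomplex. The analysis needed is that of ordinary continuation maps.
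\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act on a symplectic manifold, preserving two Lagrangian submanifolds. If some $G$-invariant almost complex structure is regular, then $G$ acts on the Floer complex and one can take equivariant cohomology, as in \cite{KS,SS}. In general there is no such structure. Bao and Honda \cite{BH} address this by building equivariant semi-global Kuranishi structures. Other approaches couple Floer theory to Morse theory on $BG$ \cite{SS,Se2}, in the spirit of \cite{Hu}, or use quilts and cotangent bundles of approximations to $EG$ \cite{Ca}. For recent work on cyclic groups see \cite{BLM,CKZ}.

The closest earlier work is that of Hendricks, Lipshitz, and Sarkar \cite{HLS1,HLS2}, and we take from it the idea of using non-invariant data indexed by the simplices of $EG$. They choose a family of almost complex structures for each simplex, by induction and compatibly with faces and gluing, and pass to a homotopy colimit. They work over $\mathbb F_2$ in \cite{HLS1}, and over any ring in \cite{HLS2}, where area and Maslov index are assumed to vanish on loops of paths.

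The purpose of this paper is to prove the main theorem of \cite{BH} with none of this machinery. There are three simplifications.
\begin{itemize}
\item The family attached to a simplex is given by an explicit formula, \eqref{eq:formula}, whose compatibility with faces and gluing is visible by inspection.
\item The vertices of a simplex in Milnor's join \cite{Mi} lie in different $G$-orbits. So transversality is achieved by perturbing the last vertex alone.
\item Two choices are compared by joining them to a third and restricting. No new moduli spaces are needed for chain maps or chain homotopies.
\end{itemize}
The other ingredients are borrowed. Ordered points on a line parametrize higher continuation maps in \cite{Pa,GPS,HLS2}, where relations of the form \eqref{eq:relation} also appear, and our differential is a twisted differential in the sense of Brown \cite{Br}.

\medskip
We work in the setting of \cite{BH}. Let $(M,\omega)$ be compact, and either closed or with boundary of contact type. In the second case $\omega=d\lambda$ near $\partial M$ with $\lambda$ invariant under $G$, and $\lambda=e^r\alpha$ on a collar $(-\epsilon,0]\times\partial M$. Let $L_0,L_1$ be compact oriented Lagrangians that meet transversely, in the interior of $M$. Each is disjoint from $\partial M$ or meets it transversely in a Legendrian boundary. The group $G$ preserves $\omega$, each $L_i$, and its orientation. We consider the following conditions.
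\begin{itemize}
\item[\bf(S)] $\omega$ vanishes on $\pi_2(M)$, $\pi_2(M,L_0)$, and $\pi_2(M,L_1)$.
\item[\bf(O)] $(L_0,L_1)$ has a relative spin structure preserved by $G$; see Section~\ref{sec:or}.
\item[\bf(J)] Near $\partial M$, the $\omega$-compatible almost complex structure $J$ preserves $\ker\alpha$ and sends $\partial_r$ to the Reeb field of $\alpha$.
\end{itemize}
Let $R$ be the ring of series $\sum a_iT^{\lambda_i}$ with $a_i\in\Z$ and $0\le\lambda_i\to\infty$, and let $\Lambda=R[T^{-1}]$. The letter $\Bbbk$ denotes either ring. For a regular $G$-invariant $J$, the \emph{usual definition} of equivariant Floer cohomology is
\begin{equation}\label{eq:usual}
H^\bullet\op{Hom}_{\Bbbk[G]}\big(P_\bullet,\,CF^\bullet(L_0,L_1;J)\big),
\end{equation}
where $P_\bullet$ is a projective resolution of $\Bbbk$ over $\Bbbk[G]$ and strips are weighted by $T^{\text{area}}$. Degrees lie in $\Z/2$, or in $\Z$ if the pair has a $G$-invariant grading. Hom complexes are formed with direct products, which agree with direct sums in the $\Z$-graded case. An \emph{equivariant Hamiltonian isotopy} is the flow of a $G$-invariant time-dependent Hamiltonian supported in the interior of $M$.

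\begin{thm}\label{thm:main}
Assume {\rm(S)} and {\rm(O)}. There is a $\Bbbk$-module $HF_G^\bullet(L_0,L_1;\Bbbk)$, independent of auxiliary choices up to canonical isomorphism, with the following properties. Here $\phi,\phi_0,\phi_1$ are time-one maps of equivariant Hamiltonian isotopies.
\begin{enumerate}
\item $HF^\bullet_G(\phi L_0,\phi L_1;\Bbbk)\cong HF^\bullet_G(L_0,L_1;\Bbbk)$.
\item $HF^\bullet_G(\phi_0L_0,\phi_1L_1;\Lambda)\cong HF^\bullet_G(L_0,L_1;\Lambda)$ whenever $\phi_0L_0\pitchfork\phi_1L_1$.
\item If $J$ is a regular $G$-invariant $\omega$-compatible almost complex structure satisfying {\rm(J)}, then \eqref{eq:usual} is defined and is isomorphic to $HF_G^\bullet(L_0,L_1;\Bbbk)$.
\end{enumerate}
\end{thm}

Parts (1) and (3) with $\Bbbk=R$ are the main theorem of \cite{BH}, where an isotopy moves both Lagrangians together \cite[\S2.8]{BH}. Part (2) lets them move separately, and then $T$ must be inverted (Remark~\ref{rmk:sharp}). The proof in \cite{BH} also asserts that there is always an equivariant differential on the module generated by $L_0\cap L_1$. That is not part of the theorem, and we neither use it nor compare our complex with theirs.

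Sections~\ref{sec:data}--\ref{sec:count} set up the curve counts, and Section~\ref{sec:coh} proves the theorem. The Floer theory we quote is non-equivariant and is stated in Facts~\ref{fact:floer} and~\ref{fact:or}.

\section{Floer data on the join}\label{sec:data}

\subsection{Floer data}
A \emph{Floer datum} is a family $(H_t,J_t)_{t\in[0,1]}$ of Hamiltonians and $\omega$-compatible almost complex structures. Along $\partial M$ we require, to infinite order, that $H_t$ vanish and that $J_t$ agree with a structure satisfying (J). Define $X_H$ by $\omega(\cdot,X_H)=dH$. A \emph{chord} is a time-one flow line of $X_H$ from $L_0$ to $L_1$. The datum is \emph{nondegenerate} if the time-one image of $L_0$ is transverse to $L_1$. The group $G$ acts on Floer data by pushforward.

Given an $s$-dependent Floer datum, constant and nondegenerate for $s\ll0$ and for $s\gg0$, consider maps $u:\R\times[0,1]\to M$ satisfying
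\begin{equation}\label{eq:floer}
\partial_su+J_{s,t}(\partial_tu-X_{H_{s,t}})=0,\qquad u(s,i)\in L_i,\qquad u(-\infty,\cdot)=x,\quad u(+\infty,\cdot)=y,
\end{equation}
where $x,y$ are chords. Write $D_u$ for the linearized operator and $\op{ind}u$ for its index. Set
\[
a(u)=\int u^*\omega+\int_0^1H_{-\infty,t}(x)\,dt-\int_0^1H_{+\infty,t}(y)\,dt.
\]
This is a homotopy invariant, and
\begin{equation}\label{eq:energy}
\int|\partial_su|^2=a(u)+\int(\partial_sH)(u).
\end{equation}

Solutions do not meet $\partial M$, by the maximum principle. Indeed, put $\chi=e^r\circ u-1\le0$. Since $d(e^r)\circ J=-\lambda$ to infinite order along $\partial M$, near a zero of $\chi$ we have $\Delta\chi=|\partial_su|^2+O(\chi)$. At a zero on the boundary of the strip, $\partial_su$ is tangent to the Legendrian $\partial L_i$, so $\partial_t\chi=-\lambda(\partial_su)=0$. By the strong maximum principle and Hopf's lemma, $u^{-1}(\partial M)$ is open. It is also closed and misses the ends, so it is empty.

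We use the following standard results; see \cite{Fl,FHS,Oh}, \cite[\S3]{Sa}, and \cite[\S\S8--9]{Se1}. Condition (S) excludes bubbling.

\begin{fact}\label{fact:floer}\hfill
\begin{enumerate}
\item[(a)] There is a $t$-dependent $J$ such that all solutions for the datum $(0,J)$ are regular.
\item[(b)] {\rm(Compactness)} Consider equations \eqref{eq:floer} whose coefficients range over a $C^\infty$-bounded set and depend on $s$ only in a bounded number of unit intervals. Suppose that elsewhere they take finitely many values, all nondegenerate. Then a sequence of solutions of bounded energy has a subsequence converging to a broken solution. The values of $\op{ind}$ and $a$ on the subsequence are eventually the sums of their values on the pieces.
\item[(c)] {\rm(Gluing)} Take two regular solutions of possibly parametrized equations, rigid modulo translation, such that the positive limit of the first is the negative limit of the second. Modulo translation, the nearby solutions of the concatenated equations with long neck form one open arc, which converges to the broken pair.
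\item[(d)] Continuation maps between regular Floer complexes are quasi-isomorphisms over $\Lambda$.
\end{enumerate}
\end{fact}

\subsection{Averages}
For a Riemannian metric $h$, write $\omega=h(A\,\cdot,\cdot)$ and put $\mathcal J(h)=(-A^2)^{-1/2}A$. This is an $\omega$-compatible almost complex structure, and $\mathcal J(\omega(\cdot,J\cdot))=J$; see \cite[Proposition~2.50]{MS1}. For weights $w_i\ge0$ with sum $1$, define
\[
\sum w_i\,(H_i,J_i):=\Big(\sum w_iH_i,\ \mathcal J\big(\textstyle\sum w_i\,\omega(\cdot,J_i\cdot)\big)\Big).
\]
This operation is smooth and pointwise, and it commutes with symplectomorphisms. It also preserves (J), which says that the metric duals of $d(e^r)$ and $\lambda$ are $\partial_r$ and the Reeb field. So an average of Floer data is a Floer datum.

\subsection{The join}
\begin{defn}
A \emph{tail} is a smooth family $b(s)$, $s\in\R$, of Floer data that equals a nondegenerate datum $b(\infty)$ for $s\ge2$. A \emph{sequence} is a family $\bb=(b_n)_{n\in I}$ of tails indexed by a countable totally ordered set. It is \emph{flat} if all its Hamiltonians are zero. We write $\bb*\cc$ for $\bb$ followed by $\cc$.
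\end{defn}

Let $K(\bb)$ be the join of copies of $G$ indexed by $I$. Its vertices are the pairs $(n,g)\in I\times G$. Its $k$-simplices are the tuples $\sigma=(v_0,\dots,v_k)$ of vertices whose indices $n$ strictly increase. Left multiplication by $G$ permutes the simplices freely. If $I$ is infinite, every finite subcomplex lies in a cone, so $K(\bb)$ is contractible. We write $\partial_i\sigma$ for the face omitting $v_i$, and $\sigma_{[j,l]}=(v_j,\dots,v_l)$.

Give the vertex $v=(n,g)$ the tail $b_v=g\cdot b_n$. Fix a smooth nondecreasing function $\rho$ with $\rho(s)=0$ for $s\le0$ and $\rho(s)=1$ for $s\ge1$. For a $k$-simplex $\sigma$ and $\bs=(s_1\le\dots\le s_k)\in\R^k$, put $s_0=-\infty$, $s_{k+1}=+\infty$, and
\begin{equation}\label{eq:formula}
b_{\sigma,\bs}(s)=\sum_{i=0}^k\big(\rho(s-s_i)-\rho(s-s_{i+1})\big)\,b_{v_i}(s-s_i).
\end{equation}
The weights are nonnegative and sum to $1$. The datum is $b_{v_0}(\infty)$ for $s\ll0$ and $b_{v_k}(\infty)$ for $s\gg0$, and it depends on $s$ only in the intervals $[s_i,s_i+2]$. The formula commutes with $G$ and with simultaneous translation of $s$ and $\bs$. It has three further properties.
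\begin{itemize}
\item[(P1)] If $s_i=s_{i+1}$, the $i$th weight vanishes and we get the datum for $\partial_i\sigma$.
\item[(P2)] If $s_{j+1}\ge s_j+2$, we get the datum for $\sigma_{[0,j]}$ on $s\le s_{j+1}$ and the datum for $\sigma_{[j,k]}$ on $s\ge s_j+2$. On the overlap both equal $b_{v_j}(\infty)$.
\item[(P3)] On $s\ge s_k+1$ we get $b_{v_k}(s-s_k)$.
\end{itemize}

\subsection{Moduli spaces and transversality}
Let $\widetilde\M_\sigma$ be the space of pairs $(\bs,u)$, where $s_1<\dots<s_k$ and $u$ solves \eqref{eq:floer} for the datum $b_{\sigma,\bs}$. For $k=0$ we discard the $s$-independent solutions. Let $\M_\sigma$ be the quotient by translation. The sequence $\bb$ is \emph{regular} if, for every $\sigma$, the linearization in $(\bs,u)$ is onto at every solution. In that case $\M_\sigma$ is a manifold of local dimension $\op{ind}u+k-1$. Regularity depends only on the finite subsequences of $\bb$.

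\begin{lemma}\label{lem:trans}
Given finitely many regular sequences $\bb$, possibly empty, there is an infinite sequence $\cc$ such that every $\bb*\cc$ is regular. If the given sequences are flat, $\cc$ can be chosen flat.
\end{lemma}

\begin{proof}
By induction it suffices to append a single tail $c$. Start from the constant tail $(0,J)$ of Fact~\ref{fact:floer}(a), and perturb it for $(s,t)\in W=(1,2)\times(0,1)$. Each new simplex has exactly one new vertex, its last. By symmetry we may assume that this vertex carries $c$ itself. For $k=0$, regularity holds by the choice of $J$. For $k\ge1$, translate so that $s_k=0$. By (P3), we are then making an arbitrary domain-dependent perturbation of \eqref{eq:floer} over $W$.

We check that the universal linearization is onto. An element $\eta$ annihilating its image solves $D_u^*\eta=0$. By unique continuation \cite[\S2]{FHS}, it suffices to show that $\eta$ vanishes on an open set. Variations of $H$ change the equation by an arbitrary vector at any point of $W$, so $\eta|_W=0$.

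In the flat case we vary only $J$. This gives an arbitrary vector wherever $du\ne0$ \cite[Lemma~3.2.2]{MS2}. So we are done unless $u$ is constant on $W$, and hence constant. If $u$ is the constant map to $p$, then $D_u\xi=\partial_s\xi+J_{s,t}(p)\partial_t\xi$ has index $0$. An element of its kernel satisfies $\int|\partial_s\xi|^2=\int\xi^*\omega_p=0$ by Stokes' theorem, so it vanishes. Thus $D_u$ is already invertible.

There are countably many simplices, so the Sard--Smale theorem provides one perturbation that works for all of them.
\end{proof}

\section{Orientations}\label{sec:or}

A relative spin structure consists of an oriented vector bundle $V$ on the $3$-skeleton of $M$ and spin structures on the bundles $TL_i\oplus V$. Condition (O) says that each $g\in G$ lifts to an automorphism of these data. Under an isotopy of the Lagrangians we carry the structure and the lifts along. We use the orientation theory of \cite[\S8.1]{FOOO} in the following form; see also \cite[\S11]{Se1} and \cite{WW}.

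\begin{fact}\label{fact:or}
A relative spin structure assigns an infinite cyclic group $o_x$ to each chord $x$ of a nondegenerate Hamiltonian. For each strip $u$ as in \eqref{eq:floer}, it identifies the orientations of $\det D_u$ with the isomorphisms $o_y\to o_x$. These identifications are continuous in families and turn gluing into composition. For an $s$-independent solution of an $s$-independent equation, the canonical orientation corresponds to the identity. The construction is natural under isomorphisms of all the data.
\end{fact}

The lifts in (O) therefore give maps $g:o_x\to o_{gx}$ compatible with these identifications. At intersection points they are the signs of \cite[\S3.6]{BH}. As there, we take the lifts to define an action of $G$, which is needed for \eqref{eq:usual} to make sense.

\begin{rmk}
In general the lifts compose only up to signs; compare the spin profiles of \cite{CH}. They then generate an extension $\widetilde G$ of $G$ acting on the lines $o_x$. Its kernel is finitely generated and consists of sign changes, so $\widetilde G$ is finite. We never assume that the action on $M$ is effective. So Theorem~\ref{thm:main} holds in this case too, with $\widetilde G$ in place of $G$ in both \eqref{eq:usual} and our definition. Parts (1) and (3) use only the lines at the points of $L_0\cap L_1$.
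\end{rmk}

Choose a generator of each $o_x$. This gives orientations $\delta_u$ of $\det D_u$ that are compatible with gluing. Orient $\widetilde\M_\sigma$ by
\[
\Omega=(e_1\wedge\dots\wedge e_k)\otimes\delta_u,
\]
where $e_i=\partial/\partial s_i$. Orient $\M_\sigma$ so that the generator $\tau$ of translation to the right, followed by the orientation of $\M_\sigma$, gives $\Omega$. In particular an isolated point of $\M_\sigma$ has a sign, defined by $\tau=\op{sgn}(u)\,\Omega$.

\section{Curve counting}\label{sec:count}

From now on sequences are regular and infinite, and \emph{they are flat whenever $\Bbbk=R$}. For a vertex $v$ let $C_v=\bigoplus_xo_x\otimes\Bbbk$, the sum over the chords of $b_v(\infty)$. For a $k$-simplex $\sigma$ define a map of degree $1-k$ by
\[
m_\sigma:C_{v_k}\to C_{v_0},\qquad m_\sigma(y)=\sum\op{sgn}(u)\,T^{a(u)}\,x.
\]
The sum runs over the isolated points of $\M_\sigma$ with positive limit $y$, and $x$ is the negative limit. Thus $m_v$ is the Floer differential and $m_{(v,w)}$ is a continuation map. Put $\varepsilon_{j,k}=(-1)^{(1-j)(k-j)}$.

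\begin{prop}\label{prop:relation}
The maps $m_\sigma$ are well defined and satisfy $g\,m_\sigma=m_{g\sigma}\,g$. Moreover
\begin{equation}\label{eq:relation}
\sum_{i=1}^{k-1}(-1)^i\,m_{\partial_i\sigma}+\sum_{j=0}^k\varepsilon_{j,k}\,m_{\sigma_{[0,j]}}\,m_{\sigma_{[j,k]}}=0.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: compactness.} For fixed $\sigma$, the last term of \eqref{eq:energy} is bounded independently of $\bs$ and $u$. So a bound on $a(u)$ bounds the energy. Take a sequence in the $N$-dimensional part of $\M_\sigma$ with $a(u)$ bounded above. After passing to a subsequence, each gap $s_{i+1}-s_i$ converges in $[0,\infty]$. By Fact~\ref{fact:floer}(b), (P1), and (P2), a further subsequence converges to a chain of solutions attached to faces of $\sigma$.

Suppose that the chain has $\beta$ breaks and that $\gamma$ gaps have closed. The indices add, and the dimensions of the faces sum to $k-\gamma$. So the moduli spaces containing the pieces have total dimension $N-\beta-\gamma$. They are regular, so $\beta+\gamma\le N$.

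For $N=0$ it follows that only finitely many isolated points have $a(u)$ below a given bound. In the flat case $a(u)\ge0$. Hence $m_\sigma$ is defined over $\Bbbk$. Equivariance follows from the bijection $u\mapsto g\circ u$ and Fact~\ref{fact:or}.

\smallskip
\emph{Step 2: the boundary.} For $N=1$, either one gap closes or one break occurs, and the limit consists of isolated points. Conversely, each such configuration is exactly one end of $\M_\sigma$. For a closed gap this follows from (P1) and the implicit function theorem, since \eqref{eq:formula} is smooth in $\bs$ and $\M_{\partial_i\sigma}$ is regular. For a break it follows from (P2) and Fact~\ref{fact:floer}(c). So for each value of $a$ we obtain a compact oriented $1$-manifold, whose boundary points correspond to the terms of \eqref{eq:relation}.

\smallskip
\emph{Step 3: signs.} A boundary point with outward vector $\nu$ is counted with the sign of $\tau\wedge\nu$ relative to $\Omega$. Equalities below hold up to positive factors.

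On the wall $s_i=s_{i+1}$ the outward direction is $e_i-e_{i+1}$, and
\[
\tau=\op{sgn}(u)\,\big(e_1\wedge\dots\wedge(e_i+e_{i+1})\wedge\dots\wedge e_k\big)\otimes\delta_u.
\]
Hence $\tau\wedge\nu=(-1)^i\op{sgn}(u)\,\Omega$.

At a break into $u'$ for $\sigma_{[0,j]}$ and $u''$ for $\sigma_{[j,k]}$, we have $\tau=\tau'+\tau''$ and $\nu=\tau''-\tau'$. So
\[
\tau\wedge\nu=\tau'\wedge\tau''=\op{sgn}(u')\op{sgn}(u'')\,\Omega'\otimes\Omega''.
\]
To turn $\Omega'\otimes\Omega''$ into $\Omega$ we move $\delta_{u'}$, of degree $1-j$, past $e_{j+1}\wedge\dots\wedge e_k$. This produces the sign $\varepsilon_{j,k}$. The signed count of boundary points is zero, which is \eqref{eq:relation}.
\end{proof}

\section{Equivariant Lagrangian Floer cohomology}\label{sec:coh}

\subsection{Chain complex}
Let $CF_G(\bb)$ be the module of functions $f$ that assign to each simplex $\sigma$ of $K(\bb)$ an element $f(\sigma)\in C_{v_0}$, with $f(g\sigma)=gf(\sigma)$. Such an $f$ has degree $n$ if its values on $k$-simplices have degree $n-k$. Define
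\begin{equation}\label{eq:D}
(Df)(\sigma)=\sum_{i=1}^k(-1)^if(\partial_i\sigma)+\sum_{j=0}^k\varepsilon_{j,k}\,m_{\sigma_{[0,j]}}f(\sigma_{[j,k]}).
\end{equation}
By Proposition~\ref{prop:relation}, $Df$ is again equivariant, and $D$ has degree $1$.

\begin{lemma}
$D^2=0$.
\end{lemma}

\begin{proof}
Write $D=D_1+D_2$ for the two sums. The simplicial identities give $D_1^2=0$. For $l<i$, the term $m_{\sigma_{[0,l]}}f(\partial_{i-l}\sigma_{[l,k]})$ occurs in $D_1D_2$ with sign $(-1)^i\varepsilon_{l,k-1}$ and in $D_2D_1$ with sign $(-1)^{i-l}\varepsilon_{l,k}$. These signs are opposite. Every remaining term is an operator applied to some $f(\sigma_{[l,k]})$. We have
\[
\varepsilon_{l-1,k-1}=(-1)^{l(k-l)},\qquad\varepsilon_{j,k}\,\varepsilon_{l-j,k-j}=(-1)^{l(k-l)}\varepsilon_{j,l}.
\]
So for fixed $l$ these operators add up to $(-1)^{l(k-l)}$ times the left side of \eqref{eq:relation} for $\sigma_{[0,l]}$.
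\end{proof}

We write $HF_G(\bb)$ for the cohomology of $D$.

\subsection{Restriction}
\begin{prop}\label{prop:restrict}
If $\bb'$ is an infinite subsequence of $\bb$, then restriction of cochains induces an isomorphism $HF_G(\bb)\to HF_G(\bb')$.
\end{prop}

\begin{proof}
Let $K=K(\bb)$ and $K'=K(\bb')$. Each edge map $m_{(v,w)}$ is a quasi-isomorphism. Over $\Lambda$ this is Fact~\ref{fact:floer}(d). Over $R$, the strips with $a(u)=0$ are the constant ones. So $m_{(v,w)}$ is a diagonal matrix of signs plus positive powers of $T$, and is invertible.

By \eqref{eq:relation} for $k=2$, the modules $H(C_v)$ and the edge maps form a $G$-equivariant local system on $K$. Since $K$ is contractible, this system is constant, with value a $\Bbbk[G]$-module $\mathcal H$. The relative chain complex $C_\bullet(K,K')$ is acyclic, bounded below, and free over $\Z[G]$. Hence
\begin{equation}\label{eq:exact}
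\op{Hom}_{\Z[G]}\big(C_\bullet(K,K'),\mathcal H\big)\ \text{ is exact.}
\end{equation}

Restriction is a surjective chain map, so we must show that its kernel is acyclic. Let $z$ be a cocycle in the kernel that vanishes on simplices of dimension less than $q$. On $q$-simplices, $Dz=0$ says that each $z(\sigma)$ is a Floer cocycle. On $(q+1)$-simplices, it says that the classes $[z(\sigma)]$ form a cocycle in \eqref{eq:exact}.

Choose a primitive of this cocycle, and represent its values by Floer cocycles $f(\sigma)$ on the $(q-1)$-simplices. Then $z-Df$ vanishes below dimension $q$, and its values on $q$-simplices are Floer coboundaries. Now choose the values of $f$ on $q$-simplices to cancel these. All choices are made on orbit representatives outside $K'$, so $f$ is equivariant and lies in the kernel.

We have found $f$, supported in dimensions $q-1$ and $q$, such that $z-Df$ vanishes below dimension $q+1$. Start with $q=0$ and repeat. The sum of the resulting cochains $f$ is finite on each simplex, and it is a primitive of $z$.
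\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\hfill

\smallskip\noindent
\emph{Definition and independence of choices.} By Lemma~\ref{lem:trans} there is a flat regular infinite sequence $\bb$. Set $HF_G^\bullet(L_0,L_1;\Bbbk)=HF_G(\bb)$. Let $\bb'$ be another regular sequence, which need not be flat if $\Bbbk=\Lambda$. Lemma~\ref{lem:trans} gives $\cc$ such that $\bb*\cc$ and $\bb'*\cc$ are regular. By Proposition~\ref{prop:restrict}, the restriction maps
\begin{equation}\label{eq:zigzag}
HF_G(\bb)\leftarrow HF_G(\bb*\cc)\to HF_G(\cc)\leftarrow HF_G(\bb'*\cc)\to HF_G(\bb')
\end{equation}
are isomorphisms. Given a second choice $\cc'$, take a sequence $\cc''$ that can be appended to all four concatenations. Since restrictions compose, $\cc$ and $\cc'$ both give the same isomorphism as $\cc''$. The cutoff $\rho$ is fixed once and for all.

\smallskip\noindent
\emph{Part (1).} The symplectomorphism $\phi$ commutes with $G$ and with averaging, and is the identity near $\partial M$. So it carries a flat regular sequence for $(L_0,L_1)$ to one for $(\phi L_0,\phi L_1)$, and identifies the two complexes.

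\smallskip\noindent
\emph{Part (2).} By (1) we may assume that $\phi_1=\op{id}$. Let $\phi_0$ be the time-one map of the flow $\psi^t$ of a $G$-invariant Hamiltonian $H_t$, and put $\theta_t=\psi^t\circ\phi_0^{-1}$. Take a flat regular sequence for $(\phi_0L_0,L_1)$. Replace each of its data $(0,J_t)$ by $(H_t,(\theta_t)_*J_t)$, to obtain a sequence $\bb'$ for $(L_0,L_1)$.

The maps $\theta_t$ commute with $G$ and with averaging. So the substitution $u(s,t)\mapsto\theta_t(u(s,t))$ identifies the moduli spaces of the two sequences, together with their linearizations, orientations, and $G$-actions. It preserves $a$ by \eqref{eq:energy}. Thus $\bb'$ is regular and $HF_G(\bb')\cong HF_G^\bullet(\phi_0L_0,L_1;\Lambda)$. Now apply \eqref{eq:zigzag}.

\smallskip\noindent
\emph{Part (3).} Let every tail of $\bb$ be the constant family $(0,J)$. Since $J$ is invariant, \eqref{eq:formula} equals $(0,J)$ for all $\sigma$ and $\bs$. Every $D_u$ is onto, so $\bb$ is regular.

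An isolated point of $\M_\sigma$ has $\op{ind}u=1-k$. Constant $J$-holomorphic strips have index $0$, and all others have positive index. So $m_v$ is the Floer differential $d$ of $J$, each $m_{(v,w)}$ is the identity, and $m_\sigma=0$ for $k\ge2$. By Proposition~\ref{prop:relation}, $d$ commutes with $G$, so \eqref{eq:usual} is defined. Formula \eqref{eq:D} becomes
\[
(Df)(\sigma)=\sum_{i=0}^k(-1)^if(\partial_i\sigma)+(-1)^k\,d\big(f(\sigma)\big).
\]
This is the complex in \eqref{eq:usual} for the free resolution $P_\bullet=C_\bullet(K(\bb);\Bbbk)$. Any other projective resolution is chain homotopy equivalent to this one. \qed

\begin{rmk}\label{rmk:sharp}
Part (2) is false over $R$, even for trivial $G$. Suppose $L_0\cap L_1\ne\emptyset$, and divide a nonzero Floer cocycle by the largest possible power of $T$. The result is not a coboundary, since $d$ is divisible by a positive power of $T$. So the Floer cohomology over $R$ vanishes exactly when $L_0$ and $L_1$ are disjoint. But two disjoint essential circles in a torus can be made to cross by a Hamiltonian isotopy of one of them.
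\end{rmk}

\end{document}
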